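\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dR}{\dot{\mathbb{R}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\title[Surface of revolution Radon transforms]{Elementary proofs of the Bolker
condition and injectivity for surface of revolution Radon transforms}
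\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Webber, Holman and Quinto on
the Radon transform, $R$, over surfaces of revolution whose axes lie in a
generalized cylinder in $\rr^n$. For the theorem on the Bolker condition, we
factor the left projection into an orthogonal projection, a diffeomorphism,
and a map which acts through a function of one variable. Injectivity,
immersivity and the converse are all read off from this factorization. The
printed statement needs two corrections, as we show by example. For the
injectivity theorem, we replace analytic microlocal analysis by an energy
identity and the Weierstrass approximation theorem. This also removes the
hypotheses that the cylinder is real-analytic and convex.
\end{abstract}

\maketitle

\noindent{\small\textbf{\textit{Keywords}} - surfaces of revolution, Bolker
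condition, spherical means, support theorems}

\section{Introduction}

This paper concerns the Radon transform, $R$, introduced by Webber, Holman and
Quinto in \cite{WHQ}. It integrates a function over surfaces of revolution
whose axes lie in a generalized cylinder $S=Q\times\rr\subset\rr^n$, and it
arises in Compton scatter tomography and ultrasound reflection tomography. The
first main theorem of \cite{WHQ}, Theorem 3.2, says when $R$ satisfies the
Bolker condition. The second, Theorem 4.3, gives injectivity. We simplify the
proofs of both. Statement numbers refer to the arXiv version of \cite{WHQ}.

In \cite{WHQ}, the authors verify the Bolker condition by writing $Q$ as a
graph. They prove that the left projection is injective by finding the null
space of a matrix. They then introduce spherical coordinates and examine the
blocks of a Jacobian matrix to prove that it is an immersion. A third argument
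gives the converse. Graph coordinates are also used for quadric surfaces in
\cite{WHQ2,AFKNQ}. General forms of the Bolker condition in terms of a
defining function appear in \cite{HZ,MST}.

For injectivity, the authors of \cite{WHQ} reduce $R$ to the spherical Radon
transform by a Fourier transform and a Volterra equation. They finish with the
analytic regularity theorem of Mazzucchelli, Salo and Tzou \cite{MST} and the
arguments of Quinto \cite{Q}, and so they need $Q$ to be real-analytic. In
\cite{HS}, Hitrik and Sj\"ostrand simplify the proof of that regularity
theorem, still within analytic microlocal analysis.

In \cite{FPR}, Finch, Patch and Rakesh prove uniqueness for spherical means by
another route. They study the wave equation outside the surface of centers and
then apply unique continuation. This method is developed in \cite{AK}, and in
\cite{SU}, which has a support theorem for finite observation times on smooth,
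strictly convex boundaries.

Our proof of the Bolker theorem is one factorization, formula \eqref{factor}.
It needs no chart on $Q$, no spherical coordinates and no determinant, and it
proves both directions together. The mirror points and the quotient $h_t/h_s$
which appear in it were identified in \cite{WHQ}. The printed theorem is not
true word for word. Its boundary condition must be read as a limit in both
variables, as is done in the proof in \cite{WHQ}, and its converse can only
constrain the parts of the surfaces which meet the imaging domain. We give a
counterexample in each case, and we prove the converse as an exact equivalence.

Our proof of the injectivity theorem keeps the Fourier--Volterra reduction of
\cite{WHQ}. From \cite{FPR} we take the idea of moving the centers off $Q$, to
the side where the function vanishes. We do this with the classical energy
identity for the Darboux equation. In place of unique continuation we multiply
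by polynomials, as in the proof of Helgason's support theorem
\cite[Chapter I]{He}; see also \cite[Chapter VI]{CH}. None of these tools is
new. Together they prove the whole theorem, under weaker hypotheses, without
citing any result on Radon transforms or partial differential equations.

Section \ref{sect:defns} fixes notation. Section \ref{sect:bolker} treats the
Bolker condition, and section \ref{sect:inversion} treats injectivity. In
section \ref{sect:examples} we note some scanning geometries which are now
covered.

\section{Definitions}\label{sect:defns}

Throughout, $n\geq3$ and $\dR=\rr\setminus\{0\}$. Points of $\rr^n$ are written
$\vx=(\vx',x_n)$, and $B_r(\vy)$ is the open ball of radius $r$ about $\vy$. We
write $L^1_c$ for the integrable functions of compact support.

We need only the simplest Fourier Integral Operators (FIO). Let $Y$ and $X$ be
$n$-dimensional manifolds, let $\Psi(\vz,\vx)$ be smooth and real on an open set
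$W\subset Y\times X$, and let $Z\subset W$ be its zero set. The phase function
$\sigma\Psi$, $\sigma\in\dR$, is clean and \emph{nondegenerate} if
$\dd_\vz\Psi$ and $\dd_\vx\Psi$ do not vanish on $Z$. Suppose also that $Z$ is
closed in $Y\times X$. Then, for $A\in C^\infty(W)$, the distribution
\begin{equation}\label{kernel}
A\,\delta(\Psi)=\frac1{2\pi}\int_\rr e^{i\sigma\Psi}A\,\dd\sigma,
\end{equation}
extended by zero, is the kernel of a \emph{nondegenerate FIO}. Such an operator
maps $C_c^\infty(X)$ to $C^\infty(Y)$ and $\mathcal E'(X)$ to $\mathcal D'(Y)$
\cite[section 1.4]{Ho}.

\begin{definition}
The \emph{canonical relation} of $\sigma\Psi$ consists of the points
$(\vz,\sigma\dd_\vz\Psi;\vx,-\sigma\dd_\vx\Psi)$ with $(\vz,\vx)\in Z$ and
$\sigma\neq0$. We identify it with $Z\times\dR$. The \emph{Bolker condition}
holds if the left projection
\[
\Pi_L:Z\times\dR\to T^*Y,\qquad \Pi_L(\vz,\vx,\sigma)=(\vz,\sigma\dd_\vz\Psi),
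\]
is an injective immersion.
\end{definition}

Both manifolds have dimension $2n$, so an injective immersion is an embedding.

\begin{definition}
The \emph{spherical Radon transform} of $g\in L^1(\rr^d)$ is
\[
Mg(t,\vy)=t^{d-1}\int_{S^{d-1}}g(\vy+t\Theta)\,\dd\Theta .
\]
\end{definition}

By polar coordinates, $Mg(\cdot,\vy)\in L^1(0,\infty)$ for every $\vy\in\rr^d$.

\section{Surface of revolution transforms}\label{sect:bolker}

Fix a smooth embedded hypersurface $Q\subset\rr^{n-1}$, put $S=Q\times\rr$, and
fix an open set $D\subset\rr^n$ which does not meet $S$. Let $h=h(s,t)\geq0$ be
smooth on an open set $\Omega_h\subset\rr^2$. Put
\[
\Omega_{h,s}=\{t:(s,t)\in\Omega_h\},\qquad
C=\{s:\Omega_{h,s}\neq\emptyset\},\qquad Y=C\times S .
\]
For $(s,\vy)\in Y$, the surface $\Rc(s,\vy)$ is the zero set in $\vx$ of
\[
\Psi(s,\vy;\vx)=|\vx'-\vy'|^2-h(s,x_n-y_n).
\]
Let $W$ be the open subset of $Y\times D$ on which $\Psi$ is defined, and let
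$Z\subset W$ be its zero set.

\begin{definition}
For $f\in C_c^\infty(D)$, $Rf(s,\vy)$ is the surface integral of $f$ over
$\Rc(s,\vy)$. Thus $R$ has kernel $|\nabla_\vx\Psi|\,\delta(\Psi)$.
\end{definition}

Given $\vy\in S$, choose a unit normal $\nu$ to $Q$ at $\vy'$ and write
\begin{equation}\label{split}
\vx-\vy=(\vu+v\nu,\,t),\qquad \vu\in T_{\vy'}Q,\quad v,t\in\rr .
\end{equation}
Then $\Rc(s,\vy)$ has equation $|\vu|^2+v^2=h(s,t)$. Reflection in the tangent
plane to $S$ at $\vy$ is $v\mapsto-v$, and we call the image of $\vx$ its
\emph{mirror point}. By a \emph{normal meridian} of $\Rc(s,\vy)$ we mean the
curve $\vu=0$, $v=\sqrt{h(s,t)}$, $t\in\Omega_{h,s}$, for either choice of
$\nu$.

We number the following conditions as in \cite[Theorem 3.2]{WHQ}.
\begin{enumerate}[(1)]
\item $h$ tends to $0$ at every boundary point of $\Omega_h$ which lies in
$C\times\rr$.
\item For each $(s,\vy)\in Y$, no point of $D\cap\Rc(s,\vy)$ has its mirror
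point in $D$. In particular, no such point is its own mirror point.
\item $h_s\neq0$ on $\Omega_h$. We then put $\rho=h_t/h_s$.
\item $\rho(s,\cdot)$ is injective on $\Omega_{h,s}$ for each $s\in C$.
\item $\rho_t\neq0$ on $\Omega_h$.
\end{enumerate}

\begin{theorem}\label{thm:bolker}
Assume \textup{(3)}.
\begin{enumerate}[\upshape(a)]
\item On $W$, the kernel of $R$ has the form \eqref{kernel} with a
nondegenerate phase. If \textup{(1)} holds, then
$R:\mathcal E'(D)\to\mathcal D'(Y)$ is a nondegenerate FIO.
\item If \textup{(2)}, \textup{(4)} and \textup{(5)} hold, then so does the
Bolker condition.
\item More precisely, the Bolker condition holds if and only if \textup{(2)}
holds and, on each set $D\cap\Rc(s,\vy)$,
\begin{itemize}
\item[$(4')$] points with the same $\rho$ and the same $\vu/h_s$ have the same
$t$;
\item[$(5')$] $\rho_t\neq0$.
\end{itemize}
\item Suppose that, for each $s\in C$, $D$ contains a normal meridian of some
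$\Rc(s,\vy)$. Then the Bolker condition implies \textup{(2)}, \textup{(4)} and
\textup{(5)}.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the direct half of \cite[Theorem 3.2]{WHQ}, and parts (c)
and (d) are the converse. The wording differs from \cite{WHQ} in two places, and
the next two examples show why. In both, $S=\{x_1=0\}$ and
$D\subset\{x_1>0\}$, so (2) holds.

\begin{example}
In \cite{WHQ}, the conclusion of (d) is stated with no hypothesis on the size
of $D$. Take $D=\{x_1>1\}$, and $h=s+\cos t$ for $0<s<1$, $|t|<\arccos(-s)$.
Then (1) and (3) hold, and every surface meets $D$. As $\rho=-\sin t$, both (4)
and (5) fail near $t=\pi/2$. But $h>1$ on $D\cap\Rc(s,\vy)$, so $|t|<\pi/2$
there. Hence the Bolker condition holds, by (c).
\end{example}

\begin{example}
In \cite{WHQ}, the limit in (1) is stated with $s$ fixed, although the proof
uses the limit at the boundary of $\Omega_h$. This affects only the last
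sentence of (a), which is false in the weaker reading. Take $D=\{x_1>0\}$, and
$h=s+t^2$ on
\[
\Omega_h=\{s>0\}\cup\{s+t^2>0,\ t<0\}.
\]
Then (2)--(5) hold, and $h(s,\cdot)\to0$ at the boundary of each
$\Omega_{h,s}$. Let $f\geq0$ be a small smooth bump at $(1,0,\dots,0,1)$. Then
$Rf(s,0)=0$ for $s\leq0$, while $Rf(s,0)$ has a positive limit as
$s\downarrow0$. So $Rf$ is not smooth, and $R$ is not a nondegenerate FIO.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:bolker}]
On $W$ we have $\Psi_s=-h_s\neq0$ and $\nabla_{\vx'}\Psi=2(\vx'-\vy')\neq0$,
since $D$ does not meet $S$. So the phase is nondegenerate and
$|\nabla_\vx\Psi|$ is smooth. Under (1), a limit point of $Z$ in
$(Y\times D)\setminus W$ would have $\vx'=\vy'$, which is impossible. Hence $Z$
is closed, and (a) follows.

The map $\Pi_L$ preserves $(s,\vy)$. Points with the same image therefore share
$(s,\vy)$, and vectors in $\ker\dd\Pi_L$ have no $(s,\vy)$ component. So the
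Bolker condition says that, for each fixed $(s,\vy)$, the restriction $P$ of
$\Pi_L$ to $N\times\dR$ is an injective immersion, where $N=D\cap\Rc(s,\vy)$.
Differentiating $\Psi$ in $s$, along $Q$, and in $y_n$ gives
\[
P=\sigma(-h_s,\,-2\vu,\,h_t)
\]
in the notation \eqref{split}. Thus $P=P_3\circ P_2\circ P_1$, where
\begin{equation}\label{factor}
(\vu,v,t,\sigma)\overset{P_1}{\longmapsto}(\vu,t,\sigma)
\overset{P_2}{\longmapsto}
(\underbrace{-\sigma h_s}_{\lambda},\,\underbrace{-2\sigma\vu}_{\vw},\,t)
\overset{P_3}{\longmapsto}\bigl(\lambda,\,\vw,\,-\lambda\rho(s,t)\bigr).
\end{equation}

On $N$ we have $v^2=h(s,t)-|\vu|^2$. So $P_1$ identifies exactly the pairs of
mirror points in $N$, and it fails to be an immersion exactly where
$\partial_v$ is tangent to $N$, that is, where $v=0$. Hence (2) says precisely
that each $P_1$ is an injective immersion. This is necessary for $P$ to be one,
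so we may assume (2).

The map $P_2$ is a diffeomorphism, with inverse given by $\sigma=-\lambda/h_s$
and $\vu=h_s\vw/(2\lambda)$. All the spaces in \eqref{factor} have dimension
$n$, so $P_2\circ P_1$ is a diffeomorphism of $N\times\dR$ onto the open set
\[
O=\{(\lambda,\,2\lambda\vu/h_s,\,t):\lambda\neq0,\ (\vu,v,t)\in N\}.
\]

Finally, $P_3$ preserves $\lambda$ and $\vw$. It is therefore injective on $O$
if and only if $(4')$ holds, and an immersion on $O$ if and only if $(5')$
holds. This proves (c). Part (b) follows because (4) and (5) imply $(4')$ and
$(5')$. Part (d) follows because on a normal meridian $\vu=0$ and $t$ takes
every value in $\Omega_{h,s}$.
\end{proof}

\begin{remark}
The conclusion of (d) also holds if the sets $\Omega_{h,s}$ are intervals and
every $(s,t)\in\Omega_h$ occurs at some point of $Z$. In that case $(5')$ is
(5), and (5) implies (4) by Rolle's theorem.
\end{remark}

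\section{An injectivity framework}\label{sect:inversion}

In this section we make the following assumption.
\begin{enumerate}
\item[(H)] $Q=\partial U$ for a nonempty open set $U\subset\rr^{n-1}$, and the
support of $f\in L^1_c(\rr^n)$ does not meet $\overline U\times\rr$.
\end{enumerate}
In \cite{WHQ}, $Q$ is the real-analytic boundary of an open convex set
$\Sigma$, and $f\in L^2_c(\Sigma\times\rr)$. This is a special case of (H),
with $U=\rr^{n-1}\setminus\overline\Sigma$.

We put $\hat f_\xi(\vx')=\int e^{-i\xi x_n}f(\vx',x_n)\,\dd x_n$. We say that a
function of $(s,\vy',y_n)$ \emph{vanishes} if, for each $\vy'$ in a dense
subset of $Q$, it is zero for almost all $(s,y_n)$. For smooth $Q$, this covers
data which are zero everywhere or almost everywhere.

\subsection{The spherical transform}

The next lemma replaces the use of \cite{MST} and \cite{Q}.

\begin{lemma}\label{lem:sphere}
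Let $d\geq2$ and $b>0$, let $U\subset\rr^d$ be open, and let
$g\in L^1_c(\rr^d)$ have support disjoint from $\overline U$. Suppose that
$Mg(\cdot,\vy)=0$ a.e.\ on $(0,b)$ for each $\vy$ in a dense subset of
$\partial U$. Then $g=0$ a.e.\ on $\{\vx:\dist(\vx,U)<b\}$.
\end{lemma}

\begin{proof}
By continuity, $g*\phi=0$ on all of $\partial U$ for every radial
$\phi\in C_c^\infty(B_b(0))$. Let $\chi$ be a radial mollifier supported in
$B_\varepsilon(0)$. Convolutions of radial functions are radial, so for small
$\varepsilon$ the function $g*\chi$ satisfies the hypotheses at every point of
$\partial U$, with $b-\varepsilon$ in place of $b$. Since $g*\chi\to g$ in
$L^1$ as $\varepsilon\to0$, we may assume that $g$ is smooth. We may also
assume that it is real.

We first move the centers into $U$. Let
$F(r,\vy)=\int_{S^{d-1}}g(\vy+r\Theta)\,\dd\Theta$. This function is smooth,
and has compact support in $\vy$ for bounded $r$. By the divergence theorem,
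$r^{d-1}F_r=\int_{B_r(\vy)}\Delta g$. Differentiating in $r$ gives the Darboux
equation $F_{rr}+\frac{d-1}{r}F_r=\Delta_\vy F$. Hence the energy
$E(r)=\frac12\int_U(F_r^2+|\nabla_\vy F|^2)\,\dd\vy$ satisfies
\[
E'(r)=\int_U\operatorname{div}_\vy(F_r\nabla_\vy F)\,\dd\vy
-\frac{d-1}{r}\int_UF_r^2\,\dd\vy .
\]
For $0<r<b$ the first integral is zero, because $F_r=0$ on $\partial U$. This
needs no regularity of $\partial U$: integrate the $i$th term along lines
parallel to the $i$th axis, which meet $U$ in intervals whose finite endpoints
lie on $\partial U$. Thus $E'\leq0$. At $r=0$ we have $F=F_r=0$ on $U$, so
$E(0)=0$. Therefore $E=0$ on $[0,b)$, and $F=0$ on $[0,b)\times U$.

Now let $\mathcal N$ be the space of smooth functions whose integral over
$\partial B_r(\vy)$ is zero for all $\vy\in U$ and $0<r<b$. We have shown that
$g\in\mathcal N$. Any $k\in\mathcal N$ also has zero integral over the balls
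$B_r(\vy)$. Since $U$ is open,
\[
\int_{\partial B_r(\vy)}x_ik=\int_{\partial B_r(\vy)}(x_i-y_i)k
=r\int_{B_r(\vy)}\partial_ik
=r\frac{\partial}{\partial y_i}\int_{B_r(\vy)}k=0 .
\]
So $x_ik\in\mathcal N$, and hence $pg\in\mathcal N$ for every polynomial $p$.
By the Weierstrass theorem, $g=0$ on each of these spheres. Together with $U$,
they cover $\{\dist(\vx,U)<b\}$.
\end{proof}

\subsection{The cone transform}

For $s\in\rr$ and $\vy\in S$, the cone transform of \cite[(4.1)]{WHQ} is
\[
R_{\mathrm c}f(s,\vy)=\sqrt{1+s^2}\int_0^\infty\!\!\int_{S^{n-2}}
t^{n-2}f(\vy'+t\Theta,\,y_n-st)\,\dd\Theta\,\dd t .
\]
The following contains \cite[Theorem 4.1]{WHQ}.

\begin{theorem}
Assume \textup{(H)}. If $R_{\mathrm c}f$ vanishes, then $f=0$.
\end{theorem}

\begin{proof}
The Fourier transform in $y_n$ gives
$\int_0^\infty e^{-is\xi t}M\hat f_\xi(t,\vy')\,\dd t=0$ for almost all $s$ and
a dense set of $\vy'\in Q$. For $\xi\neq0$ it follows that
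$M\hat f_\xi(\cdot,\vy')=0$, and Lemma \ref{lem:sphere}, with $b$ arbitrary,
gives $\hat f_\xi=0$. Hence $f=0$.
\end{proof}

\subsection{Symmetric curves}

Let $0\leq a<b$ and $\Tc=\{(s,t):a\leq t\leq s\leq b\}$. For $1\leq j\leq m$,
let
\begin{equation}\label{mu}
\mu_j(s,t)=\sqrt{s-t}\;\tau_j(s,t),
\end{equation}
where $\tau_j\in C^\infty(\Tc)$ is real and $\tau_j(s,s)\neq0$ on $[a,b]$. As
in \cite{WHQ}, define, for $(s,\vy)\in[a,b]\times S$,
\[
R_\mu f(s,\vy)=\sum_{\pm}\sum_{j=1}^m\int_a^s\sqrt{1+(\partial_t\mu_j)^2}
\int_{S^{n-2}}t^{n-2}f(\vy'+t\Theta,\,y_n\pm\mu_j)\,\dd\Theta\,\dd t .
\]
By \eqref{mu},
\[
\sqrt{1+(\partial_t\mu_j)^2}=\frac{\kappa_j}{\sqrt{s-t}},\qquad
\kappa_j=\sqrt{(s-t)+\bigl((s-t)\partial_t\tau_j-\tfrac12\tau_j\bigr)^2}.
\]
Since $\kappa_j$ is bounded, Tonelli's theorem shows that $R_\mu f$ is
integrable in $(s,y_n)$ for every $\vy'$. For almost all $s$, its Fourier
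transform in $y_n$ is
\begin{equation}\label{volterra}
\widehat{R_\mu f}(s,\vy',\xi)
=\int_a^s\frac{K_\xi(s,t)}{\sqrt{s-t}}\,M\hat f_\xi(t,\vy')\,\dd t,
\qquad K_\xi=2\sum_{j=1}^m\kappa_j\cos(\xi\mu_j).
\end{equation}
The following contains \cite[Theorem 4.3]{WHQ}.

\begin{theorem}\label{thm:inversion}
Assume \textup{(H)}. For all $\vy'$ and $\xi$, the function
$M\hat f_\xi(\cdot,\vy')$ is the only solution of \eqref{volterra} in
$L^1(a,b)$. If $f=0$ on $\{\dist(\vx,S)<a\}$ and $R_\mu f$ vanishes on
$[a,b]\times S$, then $f=0$ a.e.\ on $\{\dist(\vx,S)<b\}$.
\end{theorem}

\begin{proof}
The kernel $K_\xi$ is smooth on $\Tc$. Indeed, the radicand in $\kappa_j$ is
positive, and $\cos(\xi\mu_j)$ is an entire function of
$\mu_j^2=(s-t)\tau_j^2$. Also $K_\xi(s,s)=\sum_j|\tau_j(s,s)|>0$.

Uniqueness now follows by Abel's classical method \cite{Tr}. Let
$\phi\in L^1(a,b)$ solve the homogeneous equation. Multiply by $(r-s)^{-1/2}$
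and integrate over $a<s<r$. By Fubini's theorem,
\[
\int_a^rL(r,t)\phi(t)\,\dd t=0,\qquad
L(r,t)=\int_0^1\frac{K_\xi(t+\theta(r-t),t)}{\sqrt{\theta(1-\theta)}}\,\dd\theta .
\]
Here $L$ is smooth on $\Tc$ and $L(r,r)=\pi K_\xi(r,r)>0$. Differentiating in
$r$ gives $|\phi(r)|\leq c\int_a^r|\phi|$ almost everywhere, for a constant
$c$. So $\phi=0$ by Gronwall's inequality.

If $R_\mu f$ vanishes, it follows that $M\hat f_\xi(\cdot,\vy')=0$ a.e.\ on
$(a,b)$, for every $\xi$ and a dense set of $\vy'\in Q$. The same holds on
$(0,a)$ by the hypothesis on $f$. Lemma \ref{lem:sphere} gives $\hat f_\xi=0$
a.e.\ on $V=\{\dist(\vx',Q)<b\}$, for every $\xi$. Hence $f=0$ a.e.\ on
$V\times\rr$.
\end{proof}

\section{Example applications}\label{sect:examples}

The spheroids and lemons of \cite[section 5]{WHQ} have $m=1$ and, respectively,
\[
\tau_1=\sqrt{(1+c^2/s^2)(s+t)}\qquad\text{and}\qquad
\tau_1=\sqrt{t+\alpha^2/s}.
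\]
Here $2c$ is the distance between the foci and $2\alpha$ is the distance
between the tips. Both functions are smooth and positive on $\Tc$ when $a>0$,
so Theorem \ref{thm:inversion} applies to them whenever (H) holds. For example,
the sources and detectors may lie on the walls of a tunnel whose cross-section
is any polygon, convex or not, with the object inside. Taking $U$ to be a disc
covers an object outside a circular pipe, scanned from the surface of the pipe.

\section{Conclusion}

By \eqref{factor}, the Bolker condition for $R$ has two parts. Orthogonal
projection onto the tangent plane of $S$ accounts for the mirror points, and
the function $h_t/h_s$ accounts for the shape of the generating curve.
Injectivity needs neither the Bolker condition nor analyticity. Our argument
for it does use centers on the whole boundary of $U$, whereas the microlocal
results of \cite{MST,Q} also apply locally.

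\begin{thebibliography}{99}

\bibitem{AFKNQ} G.~Ambartsoumian, R.~Felea, V.~P. Krishnan, C.~J. Nolan, and
E.~T. Quinto. Microlocal analysis of Radon transforms over quadric surfaces.
arXiv:2602.12453, 2026.

\bibitem{AK} G.~Ambartsoumian and P.~Kuchment. On the injectivity of the
circular Radon transform. \emph{Inverse Problems}, 21:473--485, 2005.

\bibitem{CH} R.~Courant and D.~Hilbert. \emph{Methods of Mathematical Physics,
Vol.~II}. Interscience, 1962.

\bibitem{FPR} D.~Finch, S.~K. Patch, and Rakesh. Determining a function from
its mean values over a family of spheres. \emph{SIAM J. Math. Anal.},
35:1213--1240, 2004.

\bibitem{He} S.~Helgason. \emph{The Radon Transform}. Birkh\"auser, second
edition, 1999.

\bibitem{HS} M.~Hitrik and J.~Sj\"ostrand. The Bolker condition and
overdetermined FBI transforms. arXiv:2611.25224, 2026.

\bibitem{HZ} A.~Homan and H.~Zhou. Injectivity and stability for a generic
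class of generalized Radon transforms. arXiv:1502.06510, 2015.

\bibitem{Ho} L.~H\"ormander. Fourier integral operators, I. \emph{Acta Math.},
127:79--183, 1971.

\bibitem{MST} M.~Mazzucchelli, M.~Salo, and L.~Tzou. A general support theorem
for analytic double fibration transforms. arXiv:2306.05906, 2023.

\bibitem{Q} E.~T. Quinto. Support theorems for the spherical Radon transform on
manifolds. \emph{Int. Math. Res. Not.}, 2006.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Thermoacoustic tomography with
variable sound speed. \emph{Inverse Problems}, 25:075011, 2009.

\bibitem{Tr} F.~G. Tricomi. \emph{Integral Equations}. Interscience, 1957.

\bibitem{WHQ2} J.~W. Webber, S.~Holman, and E.~T. Quinto. Ellipsoidal and
hyperbolic Radon transforms; microlocal properties and injectivity.
arXiv:2212.00243, 2022.

\bibitem{WHQ} J.~W. Webber, S.~Holman, and E.~T. Quinto. Surface of revolution
Radon transforms with centers on generalized surfaces in $\rr^n$.
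arXiv:2312.15635, 2023.

\end{thebibliography}

\end{document}
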